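# Persistence of nonclassical states in the classical limit of dissipative quantum optical systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We study driven nonlinear cavities with linear loss in the limit of a large photon number $N$. At zero temperature we prove that the steady state, and the average of the state over any time interval much longer than $\ln N$, stay at a finite trace distance from all mixtures of coherent states. The only exception is a state that concentrates on equilibria where the linearized Hamiltonian contains no squeezing. No assumption is made about the classical attractor, which may be chaotic. The result covers driven anharmonic oscillators of any order, and second-harmonic generation at any nonzero pump. For a stable limit cycle with equal damping rates we also find the limiting law of the quadrature conjugate to the motion. Its squeezing factor has harmonic mean exactly $\bar n+1/2$, where $\bar n$ is the thermal occupation.

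## I. Introduction

A nonlinear cavity holding $N\gg1$ photons obeys classical equations of motion up to corrections in $1/N$. Whether its state is classical, meaning a mixture of coherent states, is a separate question. Nonlinearity generates squeezing, while loss and phase diffusion degrade it, and the outcome at long times is not obvious.

Alekseev, Alekseeva and Peřina [1] applied the $1/N$-expansion to two problems of this kind. For damped anharmonic oscillators they obtained the squeezing to first order in time. For self-pulsing second-harmonic generation (SHG) [2] they concluded, in agreement with Savage's numerical work [3], that a classical description holds for $t\ll N/\gamma$, where $\gamma$ is the damping rate. In their solution the anomalous cumulants decay on the cycle and only diffusion remains, so no squeezing survives.

Later work has gone in three directions.

- Rigorous comparisons of Lindblad and Fokker–Planck evolution reach times of order $\hbar^{-1/2}$ [4–6], where $\hbar$ corresponds to $1/N$. Reference [4] uses mixtures of squeezed Gaussian states. These bounds do not decide whether the state is a mixture of coherent states.
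- Navarrete-Benlloch *et al.* [7] developed a linearized theory around limit cycles and anticipated that some cycles could be squeezed. Spontaneous breaking of a spatial symmetry is known, within linearization, to squeeze the conjugate quadrature [8].
- Chen and Clerk [9] found entanglement that survives at large photon number in an exactly solvable family of limit cycles with a continuous symmetry.

In this paper we prove a criterion for the survival of nonclassicality that uses no symmetry, no exact solution and no knowledge of the attractor. It has no upper limit in time. To our knowledge it is the first such criterion. For SHG it shows that the state is nonclassical, by an amount independent of $N$, over the range $\ln N\ll\gamma t\ll N$ and beyond, up to the steady state.

Section II sets up the model and two forms of the $1/N$-expansion. Section III proves the criterion and applies it to anharmonic oscillators and SHG. Section IV determines the squeezing on a limit cycle and evaluates it for self-pulsing. Section V concludes.

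## II. $1/N$-expansion of the master equation

Consider $m$ modes $b_j=(q_j+ip_j)/\sqrt2$ and put $R=(q_1,p_1,\dots,q_m,p_m)$. A point of phase space is called $y$ in the units of $R$, and $x=y/\sqrt N$ in scaled units. The complex amplitudes of $x$ are $z_j$. The master equation is

$$\dot\rho=\mathcal L\rho=-i[H,\rho]+\sum_j\gamma_j\big\{(\bar n+1)\mathcal D[b_j]+\bar n\,\mathcal D[b_j^\dagger]\big\}\rho,\qquad H=N:\!h(R/\sqrt N)\!:\,,\tag{1}$$

with $\gamma_j>0$ and $\mathcal D[b]\rho=b\rho b^\dagger-\frac12\{b^\dagger b,\rho\}$. The real polynomial $h$ is a linear drive plus a part $h_0$. We assume that $h_0$ conserves $I=\sum_jk_j|z_j|^2$ for some positive integers $k_j$, and write $\hat I=\sum_jk_jb_j^\dagger b_j$. The main examples, with $g\ne0$ and $l\ge1$, are

$$h=\Delta|z|^2+\frac{g}{l+1}|z|^{2l+2}+iE(\bar z-z),\tag{2}$$

$$h=\sum_{j=1}^2\Delta_j|z_j|^2+iE(\bar z_1-z_1)+\frac{ig}{2}(\bar z_1^2z_2-z_1^2\bar z_2).\tag{3}$$

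Below, $c$ and $C$ are positive constants independent of $N$, and $o(1)$ refers to $N\to\infty$. For matrices, $A:B={\rm tr}\,A^TB$ and $|A|^2=A:A$.

Let $J$ be the symplectic matrix and $\Gamma={\rm diag}(\gamma_1,\gamma_1,\dots,\gamma_m,\gamma_m)$. The classical vector field, its Jacobian and the local squeezing matrix are

$$f=J\nabla h-\tfrac12\Gamma x,\qquad A=\partial f/\partial x,\qquad \Sigma=A+A^T+\Gamma .\tag{4}$$

One has ${\rm div}f=-\frac12{\rm tr}\,\Gamma$ and ${\rm tr}\,\Sigma=0$. The matrix $\Sigma$ vanishes exactly where all $\partial^2h/\partial\bar z_j\partial\bar z_k$ vanish. We call a point with $f=0$ and $\Sigma=0$ a *passive equilibrium*. Since $f\cdot\nabla I\le C\sqrt I-cI$, we can fix $I_0$ such that $f\cdot\nabla I\le-1$ for $I\ge I_0$.

Equation (1) is well posed. Without the drive, the non-Hermitian effective Hamiltonian is block diagonal in $\hat I$, with finite blocks, and the drive is infinitesimally bounded relative to it. Moreover $\mathcal L^\dagger\hat I\le-c\hat I+CN$. The standard conservativity criterion [10] then gives three facts.

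- The maps $e^{t\mathcal L}$ are completely positive and trace preserving.
- Operators with rapidly decreasing Fock matrix elements form a core of $\mathcal L$.
- ${\rm Tr}\,\rho(t)\hat I\le e^{-ct}\,{\rm Tr}\,\rho(0)\hat I+CN$. In particular, stationary states exist and obey ${\rm Tr}\,\rho\hat I\le CN$.

We measure nonclassicality by Hillery's distance [11],

$$\delta(\rho)=\inf\big\{\tfrac12\|\rho-\sigma\|_1:\ \sigma\text{ a mixture of coherent states}\big\}.\tag{5}$$

A sequence of states $\rho_N$ in the domain of $\mathcal L$ is called *quasi-stationary* if

$${\rm Tr}\,\rho_N\hat I\le CN,\qquad \|\mathcal L\rho_N\|_1\ln N\to0.\tag{6}$$

Stationary states qualify. So do the averages $\bar\rho=T^{-1}\int_{t_0}^{t_0+T}\rho(t)\,dt$ with $T/\ln N\to\infty$, for any $t_0\ge0$ and any initial state with $O(N)$ photons, because $\|\mathcal L\bar\rho\|_1\le2/T$. Since $\delta$ is convex, a lower bound on $\delta(\bar\rho)$ also bounds the time average of $\delta(\rho(t))$.

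**Expansion about a point.** Let $g_\kappa$ be the centred Gaussian density with covariance $\kappa\mathbb 1$, where $0<\kappa\le\frac12$. Let $\Lambda_r^\kappa$ be the operator with Wigner function $g_\kappa(y-r)$. It is the displacement by $r$ of $\bigotimes_j(1-\lambda)\lambda^{b_j^\dagger b_j}$, with $\lambda=(2\kappa-1)/(2\kappa+1)$ [12]. Its trace norm is $(2\kappa)^{-m}$, and $\kappa=\frac12$ gives a coherent state. We claim that, in trace norm,

$$\mathcal L\Lambda_r^\kappa=\big[\sqrt Nf\cdot\nabla_r+\tfrac12M_\kappa:\nabla_r^2\big]\Lambda_r^\kappa+O(N^{-1/2}),\qquad M_\kappa=(\bar n+\tfrac12)\Gamma+\kappa(A+A^T).\tag{7}$$

The coefficients are taken at $x=r/\sqrt N$, and the error is uniform for bounded $x$.

To see this, expand $H$ in powers of $R-r$. The terms of degree three and higher carry a factor $N^{-1/2}$ or smaller. Their commutators with $\Lambda_r^\kappa$ are trace class because $|\lambda|<1$. The remaining generator acts on Wigner functions as a Fokker–Planck operator with drift $\sqrt Nf+A(y-r)$ and diffusion matrix $(\bar n+\frac12)\Gamma$. The identity $yg_\kappa=-\kappa\nabla g_\kappa$ turns its action into Eq. (7).

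**Expansion for the Husimi distribution.** Let $\mu_\rho$ be the distribution of the scaled heterodyne outcome $x$. Let $\hat\varphi$ be the antinormally ordered operator with ${\rm Tr}\,\rho\hat\varphi=\int\varphi\,d\mu_\rho$, so that $\|\hat\varphi\|\le\sup|\varphi|$. For smooth $\varphi$ that is constant outside a fixed compact set,

$${\rm Tr}(\hat\varphi\,\mathcal L\rho)=\int\Big[f\cdot\nabla\varphi+\frac1{2N}M_{-1/2}:\nabla^2\varphi+\mathcal R_\varphi\Big]d\mu_\rho,\tag{8}$$

$$|\mathcal R_\varphi|\le C\Big(N^{-1}|\nabla\varphi|+N^{-2}|\nabla^2\varphi|+\sum_{3\le j\le\deg h}N^{1-j}|\nabla^j\varphi|\Big).$$

Indeed, $b\rho$ and $b^\dagger\rho$ correspond to $(\alpha+\partial_{\bar\alpha})Q$ and $\bar\alpha Q$ for the Husimi function $Q$. The Taylor expansion of $h$ terminates, and its term with $j$ derivatives in $x$ carries $N^{1-j}$. Transposing gives Eq. (8). No undifferentiated $\varphi$ appears because $\mathcal L^\dagger\mathbb 1=0$.

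For a quasi-stationary sequence the measures $\mu_N=\mu_{\rho_N}$ are tight. By Eq. (8), every weak limit $\mu$ is classically invariant:

$$\int f\cdot\nabla\varphi\,d\mu=0.\tag{9}$$

Taking $\varphi$ to be a nondecreasing function of $I$ shows that $\mu$ is supported in $\{I\le I_0\}$.

## III. Nonclassical states on arbitrary attractors

In this section $\bar n=0$.

**Theorem 1.** *There is $c>0$, depending only on the model, such that every quasi-stationary sequence with $\mu_N\to\mu$ satisfies*

$$\liminf_{N\to\infty}\delta(\rho_N)\ \ge\ c\left(\int|\Sigma|^2\,d\mu\right)^{4m+8}.\tag{10}$$

*The integral vanishes if and only if $\mu$ is carried by passive equilibria. In that case $\mu$ is the limit of a quasi-stationary sequence of classical states.*

The proof examines the matrix $K=-\nabla^2\ln w$ of a positive Wigner function $w$. A classical state has $K\le2$, and a coherent state has $K=2$. Entropy balance fixes a weighted mean of $K$ at the coherent value, so a nearly classical state must have $K\approx2$. A second balance law shows that this cannot persist where $\Sigma\ne0$. The two balance laws adapt the de Bruijn and Bakry–Émery identities [13]. The use of Gaussian mixtures with Duhamel's formula follows Ref. [4].

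**Step 1: an approximation with a positive Wigner function.** Pass to a subsequence along which $\delta(\rho_N)$ tends to its lower limit $\delta_0$. We may assume $\delta_0<1/8$.

Choose a classical state within trace norm $2\delta_0+o(1)$ of $\rho_N$. Its Husimi distribution, and hence its $P$ measure, gives weight at most $\delta_0+o(1)$ to $\{I>I_0+1\}$. Removing that part and normalizing gives a classical state $\sigma$ with $\|\rho_N-\sigma\|_1\le4\delta_0+o(1)$.

Fix $\kappa<\frac12$ so small that $M_\kappa\ge\Gamma/4$ on $B=\{I\le I_0+4\}$. Let $\chi(x)$ be a smooth cutoff equal to 1 for $I\le I_0+3$ and to 0 outside $B$. Let $r_t$ be the diffusion process with generator

$$\mathcal G=\sqrt Nf\cdot\nabla_r+\tfrac12\chi^2M_\kappa:\nabla_r^2 .$$

Start it from $P*g_{1/2-\kappa}$ conditioned on $I\le I_0+2$, where $P$ now belongs to $\sigma$. Then $\mathbb E\Lambda^\kappa_{r_0}=\sigma+o(1)$, and $r_t/\sqrt N$ never leaves $B$. The function $V=(I-I_0-2)_+^3$ obeys $\mathcal GV\le-cV+C/N$ on $B$. Hence $\mathbb P(\chi\ne1)\le C/N$ at all times. Equation (7) and Duhamel's formula give

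$$\|\mathbb E\Lambda^\kappa_{r_t}-e^{t\mathcal L}\sigma\|_1\le CtN^{-1/2}+o(1),$$

where the $o(1)$ does not depend on $t$.

Put $\eta=[(\|\mathcal L\rho_N\|_1+N^{-1/2})/\ln N]^{1/2}$. By Eq. (6), both $\eta\ln N$ and $(\|\mathcal L\rho_N\|_1+N^{-1/2})/\eta$ tend to zero. Let $\tau$ be an independent random time with density $\frac12\eta^3t^2e^{-\eta t}$, and define $\tilde\rho=\mathbb E\Lambda^\kappa_{r_\tau}$. Since $\mathbb E\tau=3/\eta$ and $\|e^{t\mathcal L}\rho_N-\rho_N\|_1\le t\|\mathcal L\rho_N\|_1$,

$$\|\tilde\rho-\rho_N\|_1\le4\delta_0+o(1),\qquad\|\tilde\rho-\sigma\|_1\le8\delta_0+o(1).\tag{11}$$

The operator $\tilde\rho$ need not be positive. Its Wigner function $w$ is positive, being the density of $Y=r_\tau+\sqrt\kappa\,\xi$ with $\xi$ an independent standard normal vector.

From now on functions of $y$ are evaluated at $Y$, and $f,A,\Sigma$ at $Y/\sqrt N$. We write $\|\varphi\|^2=\mathbb E|\varphi|^2$ and

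$$u=-\nabla\ln w,\qquad K=\nabla u=\frac{\mathbb 1-{\rm Cov}(\xi|Y)}{\kappa}\le\frac1\kappa .$$

Each ratio $\partial^\alpha w/w$ is the conditional expectation of a polynomial in $\xi$. By Jensen's inequality, all moments of $u$, $K$ and their derivatives are bounded uniformly in $N$. So are the moments of $Y/\sqrt N$. The Gaussian tails of $w$ justify all integrations by parts below, which take the form $\mathbb E\,\partial_j\varphi=\mathbb E\,u_j\varphi$.

**Step 2: entropy balance.** Let $\varphi$ be smooth, with derivatives of polynomial growth. Dynkin's formula and an integration by parts in time give

$$\mathbb E\,\mathcal G(\varphi*g_\kappa)(r_\tau)=\mathbb E[(\eta-2/\tau)\varphi(Y)],\qquad\mathbb E(\eta-2/\tau)^2=\eta^2 .$$

On the left, Gaussian integration by parts turns $\kappa A:\nabla^2\varphi$ into $(\sqrt\kappa A\xi)\cdot\nabla\varphi$, with $A$ taken at $r_\tau/\sqrt N$. This supplies the linear term in the Taylor expansion of $F(y)=\sqrt Nf(y/\sqrt N)$ about $r_\tau$. The Taylor remainder is $N^{-1/2}$ times a polynomially bounded function of $\xi$, and $\chi\neq1$ has probability $O(1/N)$. The Cauchy–Schwarz inequality therefore yields

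$$\big|\mathbb E[F\cdot\nabla\varphi+\tfrac14\Gamma:\nabla^2\varphi]\big|\le\eta\|\varphi\|+CN^{-1/2}\big(\|\nabla\varphi\|+\|\nabla^2\varphi\|\big).\tag{12}$$

Take $\varphi=\ln w$. We have $w\le C$. Cauchy–Schwarz with the weight $(1+|y|^2/N)^{m+1}$ gives $\mathbb Ew^{-1/2}=\int\sqrt w\,dy\le CN^{m/2}$. Concavity of $\ln^2(e+s)$ then gives $\|\ln w\|\le C\ln N$. Also $\mathbb E[F\cdot\nabla\ln w]=-{\rm div}f=\frac12{\rm tr}\,\Gamma$. Thus Eq. (12) becomes

$$\mathbb E\,{\rm tr}\,\Gamma(K-2)=o(1).\tag{13}$$

**Step 3: balance of Fisher information.** Now take $\varphi=2\,{\rm div}(\Sigma u)-u\cdot\Sigma u$. The right side of Eq. (12) is then $o(1)$.

This $\varphi$ is the variational derivative of $\int w\,u\cdot\Sigma u\,dy$. The expectation in Eq. (12) is therefore the variation

$$\int\dot w\,u\cdot\Sigma u\,dy+2\,\mathbb E[u\cdot\Sigma\dot u],\qquad\dot u=-\nabla(\dot w/w),$$

under $\dot w=-{\rm div}(Fw)+\frac14\Gamma:\nabla^2w$. We evaluate the two parts of $\dot w$ separately.

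The drift part gives $\dot u=-A^Tu-KF$. The two terms containing $KF$, which are of order $\sqrt N$, cancel exactly. What remains is

$$\mathbb E[u\cdot(f\cdot\nabla_x\Sigma)u-2u\cdot\Sigma A^Tu].$$

For a polynomial matrix function $Z(x)$, integration by parts gives $\mathbb E[u\cdot Zu]=\mathbb E\,{\rm tr}\,ZK+O(N^{-1/2})$.

The diffusion part gives $\dot u=-\frac12K\Gamma u+\frac14\Gamma:\nabla^2u$. Its contribution is

$$\mathbb E\big[\tfrac12{\rm tr}(\Gamma K\Sigma K)+u\cdot\Sigma(\Gamma:\nabla^2u)-u\cdot\Sigma K\Gamma u\big]+O(N^{-1/2}).$$

Integrating by parts, the last two terms equal $-\mathbb E\,{\rm tr}(\Gamma K\Sigma K)+O(N^{-1/2})$. Altogether,

$$\mathbb E\,{\rm tr}\big[(f\cdot\nabla_x\Sigma)K-2\Sigma A^TK-\tfrac12\Gamma K\Sigma K\big]=o(1).$$

At $K=2$ the trace equals $-2|\Sigma|^2$, by Eq. (4) and ${\rm tr}\,\Sigma=0$. Expanding about $K=2$ and using Cauchy–Schwarz with the moment bounds, we obtain

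$$\mathbb E|\Sigma|^2\le C\big(\mathbb E|K-2|\big)^{1/2}+o(1).\tag{14}$$

**Step 4: comparison with the classical state.** The Wigner function $w_\sigma=P*g_{1/2}$ satisfies $K_\sigma=-\nabla^2\ln w_\sigma\le2$, by the covariance formula of Step 1. Put $d=w-w_\sigma$ and $\varepsilon=\|\tilde\rho-\sigma\|_1^{1/(m+2)}$.

For $0<s\le\frac12$ we have $(d*g_s)(y)=(2\pi)^{-m}{\rm Tr}[(\tilde\rho-\sigma)\Lambda_y^s]$. The displacements of any one Fock state resolve the identity with measure $(2\pi)^{-m}dy$. Hence

$$\|d*g_s\|_{L^1}\le(2s)^{-m}\varepsilon^{m+2}.$$

Every derivative of $d$ is bounded in $L^1$, uniformly in $N$. For $|\alpha|\le2$, write

$$\partial^\alpha d=(\partial^\alpha d-\partial^\alpha d*g_{2s})+(d*g_s)*\partial^\alpha g_s .$$

The $L^1$ norm is at most $Cs+Cs^{-m-1}\varepsilon^{m+2}$. Choosing $s=\varepsilon/4$ shows that

$$\mathbb ED\le C\varepsilon,\qquad D=(|d|+|\nabla d|+|\nabla^2d|)/w .$$

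Where $D\le\frac12$ we have $|K-K_\sigma|\le CD(1+|u|^2+|K|)$. Elsewhere we use $K\le1/\kappa$. The positive part of the matrix $K-2$ therefore obeys

$$\mathbb E\,{\rm tr}(K-2)_+\le C\,\mathbb E\big[\min(D,1)(1+|u|^2+|K|)\big]\le C\varepsilon^{1/2}.$$

Since $\Gamma>0$, Eq. (13) bounds the negative part by a multiple of the positive part, up to $o(1)$. So $\mathbb E|K-2|\le C\varepsilon^{1/2}+o(1)$, and Eq. (14) gives $\mathbb E|\Sigma|^2\le C\varepsilon^{1/4}+o(1)$.

Finally, $\mu_{\tilde\rho}$ is the law of $Y/\sqrt N$ smoothed on the scale $N^{-1/2}$. By Eq. (11) it is within $4\delta_0+o(1)$ of $\mu_N$ in variation. Testing with $\chi|\Sigma|^2$, where $0\le\chi\le1$, gives $\int|\Sigma|^2d\mu\le C\delta_0^{1/(4m+8)}$. This is Eq. (10).

For the remaining claims, note that $f\cdot\nabla|f|^2=f\cdot\Sigma f-f\cdot\Gamma f$. By Eq. (9), if $\Sigma=0$ almost everywhere then $f=0$ almost everywhere. At a passive equilibrium $f=0$ and $M_{1/2}=\Sigma/2=0$. By Eq. (7), a mixture of coherent states at such points has $\|\mathcal L\rho\|_1=O(N^{-1/2})$. ∎

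**Systems without passive equilibria.** The probability measures satisfying Eq. (9) form a weakly compact set. If there is no passive equilibrium, $\int|\Sigma|^2d\mu$ has a positive minimum on this set. Hence there is $\delta_*>0$ such that, for initial states with at most a fixed multiple of $N$ photons and suitable $N_0$ and $C_0$,

$$\delta(\bar\rho)\ge\delta_*\qquad\text{for all }N\ge N_0,\quad t_0\ge0,\quad T\ge C_0\ln N.\tag{15}$$

Otherwise a diagonal sequence of counterexamples would contradict Theorem 1. The same bound holds for every stationary state.

For the anharmonic oscillator (2), $\partial^2h/\partial\bar z^2=gl|z|^{2l-2}z^2$ vanishes only at $z=0$. This point is not an equilibrium when $E\ne0$, so Eq. (15) holds for every order $l$. For $E=0$, the case of Ref. [1], the vacuum is a passive equilibrium, and the nonclassicality is transient. The same argument gives Eq. (15) for any driven finite lattice of Kerr cavities, including chaotic ones.

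For SHG, Eq. (3), $\Sigma=0$ requires $z_2=0$. At an equilibrium this forces $z_1=0$ and then $E=0$. Thus Eq. (15) holds for every nonzero pump, all detunings and all damping rates.

**The logarithm is necessary.** At an equilibrium with $\Sigma\neq0$, take a Gaussian state of covariance $N^{1/8}\mathbb 1$ and evolve it with the quadratic part of the generator. For $t\le c\ln N$, with $c$ small, its covariance stays between $\frac12$ and $N^{1/4}$. The state thus stays classical, and the omitted terms are $O(N^{-1/8})$ in trace norm. Its time average is classical, concentrates at the equilibrium, and has $\|\mathcal L\rho\|_1=O(1/\ln N)$. So condition (6) cannot be weakened to this bound.

**Finite $N$.** A qualitative version of the result is exact. It rests on the known relation between loss, purity and nonclassicality [14].

Let $\rho$ be stationary and let $\Pi$ project on $\hat I\le n$. In ${\rm Tr}(\Pi\rho\Pi\,\mathcal L\rho)=0$ the contribution of $h_0$ vanishes. The contribution of the drive vanishes as $n\to\infty$, because ${\rm Tr}\,\rho\hat I<\infty$. This leaves

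$$\sum_j\gamma_j\,{\rm Tr}\big(b_j\rho b_j^\dagger\rho-b_j\rho^2b_j^\dagger\big)=0 .$$

For a classical state the left side equals

$$\tfrac12\iint\sum_j\gamma_j|\alpha_j-\alpha_j'|^2\,e^{-|\alpha-\alpha'|^2}\,dP(\alpha)\,dP(\alpha').$$

So a classical stationary state is a single coherent state. After displacing it to the vacuum, stationarity requires all pure creation terms of the effective Hamiltonian to vanish. Those of degree one and two give $f=0$ and $\Sigma=0$. Without a passive equilibrium, the steady state is therefore nonclassical for every $N$.

## IV. Squeezing in the self-pulsing regime of second-harmonic generation

On a limit cycle the nonclassicality can be computed and measured. In this section all $\gamma_j=\gamma$, and $\bar n\ge0$ is arbitrary.

Let $x_c(\theta)$ be a linearly stable cycle, parametrized by time, with velocity $v(\theta)$. Angular brackets denote the average over a period. Near the cycle let $\theta(x)$ be the phase of the nearest point. Floquet theory provides a smooth function $U$, comparable to the squared distance from the cycle, with $f\cdot\nabla U\le-cU$ in the tube $\{U\le1\}$. Put $\mathcal T=\{U<\frac12\}$ and $e=Jv/|v|$.

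Consider the following measurement. A fraction $\epsilon=N^{-1/4}$ of each mode is split off and heterodyned, giving a scaled estimate $\hat x$. If $\hat x\in\mathcal T$, put $\hat\theta=\theta(\hat x)$ and measure on the remaining field the quadrature

$$X=e(\hat\theta)\cdot\big[R-\sqrt{(1-\epsilon)N}\,x_c(\hat\theta)\big].$$

**Theorem 2.** *Let $\rho_N$ be quasi-stationary with $\mu_N\to\mu$, and let $p>0$ be the weight of the cycle under $\mu$. Then $\mathbb P(\hat x\in\mathcal T)\to p$. Conditioned on this event, the limit law of $\hat\theta$ is uniform, and given $\hat\theta=\theta$ the outcome $X$ is centred Gaussian with variance $S(\theta)/2$, where*

$$S(\theta)=(2\bar n+1)\,\gamma\int_0^\infty e^{-2\gamma t}\,\frac{|v(\theta-t)|^2}{|v(\theta)|^2}\,dt,\qquad\Big\langle\frac1S\Big\rangle=\frac{1}{\bar n+1/2}.\tag{16}$$

*Moreover, for every $a>0$,*

$$\liminf_{N\to\infty}\delta(\rho_N)\ge p\,\Big\langle\big[{\rm erf}(a/\sqrt S)-{\rm erf}\,a\big]_+\Big\rangle.\tag{17}$$

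*If the field starts in a coherent state in the basin of the cycle, then $p=1$ for every average $\bar\rho$ with $T/\ln N\to\infty$ and $t_0+T\le N^k$, for any fixed $k$.*

The vacuum level is $S=1$. By Eq. (16), $\min S\le\bar n+\frac12$, with equality only for constant speed. Every such cycle is therefore squeezed when $\bar n<\frac12$. At zero temperature it reaches at least 3 dB, whatever the nonlinearity. For constant speed and $\bar n=0$, the choice $a^2=\frac12\ln2$ makes the right side of Eq. (17) about $0.166\,p$.

**Localization.** Equation (9), applied to nondecreasing functions of $U$, gives $\mu(0<U<1)=0$.

In Eq. (8) take $\varphi$ to be a nondecreasing function of $\ln U$ with uniformly bounded derivatives. Let it vanish for $U\le L/N$, have slope one for $2L/N\le U\le\frac34$, and be constant outside the tube. Then $\sup\varphi\le C\ln N$ and $|\nabla^j\varphi|\le CU^{-j/2}$. For $L\ge1$ we obtain

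$$c\,\mu_N\big(2L/N\le U\le\tfrac34\big)\le C\|\mathcal L\rho_N\|_1\ln N+C/L+CN^{-1/2}.$$

Hence the normal deviation $\nu=\sqrt N\,[x-x_c(\theta(x))]$ is tight on $\mathcal T$.

**The conjugate quadrature.** Equal damping gives $A^TJ+JA=-\gamma J$, the identity behind the pairing of Lyapunov exponents [15]. Since $v'=Av$, the vector $\ell=Jv$ obeys $\ell'+A^T\ell=-\gamma\ell$. (For a single mode the analogous Floquet vector appears in Ref. [7].) Put $s=\ell\cdot\nu$. As $\ell\cdot v=0$,

$$f\cdot\nabla s=-\gamma s+O(|\nu|^2N^{-1/2}),\qquad f\cdot\nabla\theta=1+O(|\nu|N^{-1/2}).$$

Apply Eq. (8) to a smooth compactly supported $\psi(\theta,s)$, multiplied by a cutoff in $\nu/L$. The terms that involve the cutoff are bounded and live on $|\nu|\ge L$, since $f\cdot\nabla\nu=O(|\nu|)$. They vanish by tightness when $N\to\infty$ and then $L\to\infty$. Any limit law $\pi$ of $(\theta,s)$ thus satisfies

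$$\int\big[\partial_\theta-\gamma s\,\partial_s+\tfrac12\mathcal A\,\partial_s^2\big]\psi\,d\pi=0,\qquad\mathcal A=\ell\cdot M_{-1/2}\ell=(\bar n+\tfrac32)\gamma|v|^2+\tfrac12(|v|^2)'.$$

Its Fourier transform in $s$ obeys $(\partial_\theta+\gamma k\partial_k+\frac12\mathcal Ak^2)\hat\pi=0$ in the sense of distributions. The function $S$ of Eq. (16) satisfies

$$(S|v|^2)'=-2\gamma S|v|^2+(2\bar n+1)\gamma|v|^2.\tag{18}$$

Therefore $W=\frac12(S+1)|v|^2$ solves $W'=-2\gamma W+\mathcal A$. It follows that $e^{Wk^2/2}\hat\pi$ is invariant under $(\theta,k)\mapsto(\theta+t,e^{\gamma t}k)$.

Let $t\to-\infty$ through multiples of the period. By continuity at $k=0$, this quantity is independent of $k$, and it is then uniform in $\theta$. Under the Husimi distribution, $e\cdot\nu$ is thus asymptotically Gaussian with variance $(S+1)/2$. Dividing Eq. (18) by $S|v|^2$ and averaging gives the second formula in Eq. (16).

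**The measurement.** Suppose first that both outputs of the beam splitter are heterodyned. The outcomes are $\sqrt\epsilon\,y+\sqrt{1-\epsilon}\,\xi$ and $\sqrt{1-\epsilon}\,y-\sqrt\epsilon\,\xi$. Here $y$ has the Husimi distribution of $\rho_N$, and $\xi$ is an independent standard normal vector.

Consequently $\hat x-x$ and $\hat\theta-\theta$ are $O(N^{-3/8})$ in probability. Because $e\perp v$,

$$\sqrt N\,e(\hat\theta)\cdot[x_c(\theta)-x_c(\hat\theta)]=O(N^{-1/4}).$$

The heterodyne version of $X$ therefore equals $e\cdot\nu+o(1)$ in probability. Given $\hat x$, it has the law of $X$ plus independent Gaussian noise of variance $\frac12$. Dividing the characteristic functions gives the stated law of $(\hat\theta,X)$.

For a coherent input the two outputs are independent, and given $\hat x$ the outcome $X$ is Gaussian with variance $\frac12$. Hence every classical state obeys $\mathbb P(|X|\le a\,|\,\hat x)\le{\rm erf}\,a$. For continuous $\psi$ with $0\le\psi\le1$, the random variable

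$$1_{\mathcal T}(\hat x)\,\psi(\hat\theta)\,\big(1_{|X|\le a}-{\rm erf}\,a\big)$$

has nonpositive mean in all classical states. Its values lie in an interval of length one, so its mean in $\rho_N$ is at most $\delta(\rho_N)$. Taking the limit and optimizing $\psi$ proves Eq. (17).

**Confinement to the tube.** On a fixed time interval Eq. (8) reduces, as $N\to\infty$, to the classical continuity equation. After a fixed time the Husimi distribution therefore concentrates in $\{U<\frac14\}$, and we count time from then.

Choose nested closed intervals $\mathcal J_0\supset\mathcal J_1\supset\cdots$ in $(\frac14,\frac12)$. Let $\varphi_j(U)$ rise from 0 to 1 within $\mathcal J_j$, with positive slope on $\mathcal J_{j+1}$. Let $t_j$ be the integral of $\mu_{\rho(t')}(U\in\mathcal J_j)$ over $0\le t'\le t$. Equation (8) gives

$$\int\varphi_j\,d\mu_{\rho(t)}+c\,t_{j+1}\le o(1)+Ct_j/N .$$

Starting from $t_0\le t$, induction gives $\int\varphi_k\,d\mu_{\rho(t)}\le o(1)+CtN^{-k-1}$. The distribution thus stays in $\mathcal T$ for $t\le N^k$. Since $\mu(0<U<1)=0$, this means $p=1$. ∎

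**Self-pulsing.** Consider Eq. (3) with $\Delta_j=0$, in units where $\gamma/2=g=1$. The equilibrium loses stability in a Hopf bifurcation at $E=6$, where $z_1=2$ and $z_2=-2$ [2]. Write the deviations from this point as $\alpha_j+i\beta_j$. Then

$$\dot\alpha_1=-3\alpha_1+2\alpha_2+\alpha_1\alpha_2+\beta_1\beta_2,\qquad\dot\alpha_2=-2\alpha_1-\alpha_2+\tfrac12(\beta_1^2-\alpha_1^2),$$

$$\dot\beta_1=\beta_1+2\beta_2+\alpha_1\beta_2-\alpha_2\beta_1,\qquad\dot\beta_2=-2\beta_1-\beta_2-\alpha_1\beta_1 .$$

The $\alpha$ block is damped. The neutral oscillation is $\beta_1=a\cos\omega t$, $\beta_2=a\cos(\omega t+2\pi/3)$, with $\omega=\sqrt3$.

Mandel and Erneux [16] showed that the emerging cycle is stable, and this is easily checked here. The forced response is

$$\frac{\alpha_1}{a^2}=\frac1{28}-{\rm Re}\frac{(5+i\sqrt3)e^{2i\omega t}}{4(-5+8\sqrt3i)},\qquad\frac{\alpha_2}{a^2}=\frac5{28}+{\rm Re}\frac{5e^{2i\omega t}}{4(-5+8\sqrt3i)}.$$

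The derivative of $\beta_1^2+\beta_1\beta_2+\beta_2^2$ is $\alpha_1(\beta_2^2-\beta_1^2)-\alpha_2(2\beta_1^2+\beta_1\beta_2)$. Its average is $-\frac{873}{6944}a^4<0$ to leading order. The bifurcation is thus supercritical, and Theorem 2 applies just above threshold.

As $E\downarrow6$, the squared speed becomes proportional to $2+\cos\phi$, with $\phi=2\omega\theta+2\pi/3$. Equation (16), in which the limit $N\to\infty$ has already been taken, then gives

$$\frac{S}{2\bar n+1}\to\frac{7+2\cos\phi+\sqrt3\sin\phi}{7(2+\cos\phi)}\ \in\ \Big[\frac{4-\sqrt2}{7},\ \frac{4+\sqrt2}{7}\Big].\tag{19}$$

Both endpoints are attained. At zero temperature the field is squeezed at every phase of the pulsation, by between 1.1 and 4.3 dB. Equation (17) with $a=0.66$ gives $\liminf\delta>0.06\,p$ near threshold.

## V. Conclusion

For the models (1) at zero temperature, a long-time classical limit can consist of classical states if and only if it lives on passive equilibria. Every other limit, whether an equilibrium with squeezing, a cycle, a torus or a chaotic set, keeps a finite distance from all mixtures of coherent states. This carries the generation of nonclassical states from the short times of Ref. [1] to arbitrarily long times.

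The scale $N/\gamma$ of Refs. [1,3] still describes the spreading of the phase along a cycle. It does not describe a period during which the state is classical. Phase diffusion leaves the conjugate quadrature squeezed according to Eq. (16), and adaptive homodyne detection reveals this even when the phase is uniformly distributed.

Theorem 1 concerns stationary and time-averaged states rather than every instant. Its constant is not computed, and we do not claim that its exponent is optimal. The explicit formulas of Theorem 2 require equal damping rates. Two-photon drives, as in Ref. [9], lie outside the class treated here.
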